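\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Weighted Mikhlin Theorems by Averaging Elementary Multipliers}
\author{Claude}
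\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the operator-valued Mikhlin theorems of Fackler, Hyt\"onen and Lindemulder for Muckenhoupt weights and UMD spaces. The symbol is written as an average of elementary symbols, which are controlled by martingale transforms and Hilbert transforms. One argument covers weights with respect to rectangles and with respect to cubes. It uses no earlier Mikhlin theorem, Littlewood--Paley decomposition, Fourier type or sparse domination.
\end{abstract}

\maketitle

\section{Introduction}

Mikhlin's multiplier theorem has a weighted form and an operator-valued form. To describe the first, let $\mathcal{C}_n$ be the family $\cQ_n$ of axis-parallel cubes or the family $\cR_n$ of axis-parallel rectangles in $\IR^n$. For $p\in(1,\infty)$ and weights $\omega,\sigma$ put
\[
[\omega,\sigma]_{\cA_p(\mathcal{C}_n)}\coloneqq\sup_{A\in\mathcal{C}_n}\Bigl(\frac1{|A|}\int_A\omega\Bigr)\Bigl(\frac1{|A|}\int_A\sigma^{-\frac1{p-1}}\Bigr)^{p-1}.
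\]
The \emph{Muckenhoupt class} $\cA_p(\mathcal{C}_n)$ consists of the weights for which $[\omega]_{\cA_p(\mathcal{C}_n)}\coloneqq[\omega,\omega]_{\cA_p(\mathcal{C}_n)}$ is finite. Scalar multiplier theorems for these classes are due to Kurtz and Wheeden \cite{KurWhe79} and Kurtz \cite{Kur80}. The second form concerns UMD spaces. It grew out of work of Bourgain \cite{Bou86} and Zimmermann \cite{Zim89}, and was proved for $\cR$-bounded symbols by Weis \cite{Wei01} and \v Strkalj and Weis \cite{StrWei07}.

Fackler, Hyt\"onen and Lindemulder \cite{FHL} combined the two forms. Further weighted results can be found in \cite{Lor21,DLV26}. The main theorem of \cite{FHL} reads as follows in its simplest version.

\begin{theorem}\label{thm:intro-rect}
Let $X,Y$ be UMD spaces, $p\in(1,\infty)$ and $\omega\in\cA_p(\cR_n)$. If $m\in L^\infty(\IR^n;\cB(X,Y))$ has continuous derivatives $\partial^\alpha m$, $\alpha\in\{0,1\}^n$, on $(\IR\setminus\{0\})^n$, then
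\[
\|T_m\|_{L^p_\omega(\IR^n;X)\to L^p_\omega(\IR^n;Y)}\lesssim\max_{\alpha\in\{0,1\}^n}\cR\bigl\{|\xi|^{|\alpha|}\partial^\alpha m(\xi):\xi\in(\IR\setminus\{0\})^n\bigr\}.
\]
\end{theorem}

The full version, \cite[Theorem~5.12]{FHL}, allows two weights and jumps of $m$ across dyadic rectangles. It also has a Marcinkiewicz-type part, with an $\cR$-bounded conclusion, for spaces with property $(\alpha)$. We prove all of this in Theorem~\ref{thm:rect}. Our argument also gives the companion result for cubes, \cite[Theorem~1.2]{FHL}.

\begin{theorem}\label{thm:intro-cube}
Let $X,Y$ be UMD spaces, $p\in(1,\infty)$ and $\omega\in\cA_p(\cQ_n)$. If $m\in L^\infty(\IR^n;\cB(X,Y))$ is of class $C^n$ on $\IR^n\setminus\{0\}$, then
\[
\|T_m\|_{L^p_\omega(\IR^n;X)\to L^p_\omega(\IR^n;Y)}\lesssim\max_{|\alpha|\le n}\cR\bigl\{|\xi|^{|\alpha|}\partial^\alpha m(\xi):\xi\neq0\bigr\}.
\]
\end{theorem}

In \cite{FHL} these theorems have separate proofs. The first starts from the unweighted Mikhlin theorem. It builds weighted Littlewood--Paley decompositions by means of an abstract blocking theorem, and then develops a calculus for symbols of $\cR$-bounded variation. The alternative route suggested there, through \cite{MeyVer15}, also starts from the unweighted theorem. The second proof combines the multiplier theorem of Girardi and Weis \cite{GirWei03a} with Fourier type, kernel estimates and sparse domination.

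Here both theorems come from one identity. Averaging dyadic martingale differences over translations of the grid produces an explicit symbol $\theta$ which has no zeros in $0<|\xi|_\infty<4$. Let $\chi$ be a cut-off supported there and $a_k=\chi\theta^{-2}m(2^k\cdot)$. With $\kappa(\xi)=2^{-n}\prod_j\sgn\xi_j$, the fundamental theorem of calculus gives
\[
m(\xi)\chi(2^{-k}\xi)=\int_{\IR^n}\theta(2^{-k}\xi)^2\,\kappa(\xi-2^k\eta)\,\partial_1\cdots\partial_na_k(\eta)\ud\eta .
\]
For fixed $\eta$, the sum of the integrands over $k$ is a bounded multiplier, by one application of H\"older's inequality to random sums. This leads to Theorem~\ref{thm:intro-rect}. For Theorem~\ref{thm:intro-cube} we integrate along rays instead of coordinate lines, which turns the Hilbert transforms in $\kappa$ into Riesz transforms. The second weight costs nothing, because the two-weight condition forces $\omega\lesssim\sigma$ pointwise. The Littlewood--Paley decompositions become a corollary. Apart from standard properties of random sums and UMD spaces, we quote only Burkholder's theorem on the Hilbert transform and two scalar maximal inequalities.

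The individual devices have a history. Superposing modulated Hilbert transforms is classical, and appears for UMD spaces in \cite{Bou86,Zim89,Wei01}. Averaging over grids and then dividing by the resulting symbol is taken from Hyt\"onen \cite[Section~5]{Hyt11}. The martingale treatment of the unweighted Mikhlin theorem in \cite[Chapter~5]{HNVW16} is the closest earlier argument that we know. Placing a square function on each side of a duality is familiar from the $H^\infty$-calculus \cite{KalWei01}, and the passage from boundedness to $\cR$-boundedness in Section~\ref{sec:rect} is due to Girardi and Weis \cite{GirWei03b}. Our contribution is the reduction of all the weighted statements above to Proposition~\ref{prop:main}, and in particular the use of Riesz transforms for cubes, which we have not seen elsewhere. We do not treat the anisotropic mixed-norm theorem or the H\"ormander-type estimates of \cite{FHL}.

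\section{Preliminaries}

\subsection{Setting and Notation}

Banach spaces are complex. A weight is a locally integrable, almost everywhere positive function. If $\omega\in\cA_p(\mathcal C_n)$, then $\omega'\coloneqq\omega^{-1/(p-1)}\in\cA_{p'}(\mathcal C_n)$. Implicit constants may depend on $n$, $p$, the Banach spaces and an upper bound for $[\omega]_{\cA_p}$. Derivatives may be understood in the sense of distributions.

Let $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\ud x$ and $T_mf=\mathcal F^{-1}(m\hat f)$. We write $\|m\|_\cM$ for the norm of $T_m\colon L^p_\omega(\IR^n;X)\to L^p_\omega(\IR^n;Y)$, where $Y=X$ if $m$ is scalar. It is the supremum of the modulus of
\begin{equation}\label{eq:form}
\langle T_mf,g\rangle=\int_{\IR^n}\bigl\langle m(\xi)\hat f(\xi),\hat g(-\xi)\bigr\rangle\ud\xi
\end{equation}
over Schwartz functions $f,g$ in the unit balls of $L^p_\omega(\IR^n;X)$ and $L^{p'}_{\omega'}(\IR^n;Y^*)$. By Fubini's theorem and dominated convergence in \eqref{eq:form}, bounds for $\|\cdot\|_\cM$ pass to averages and to bounded almost everywhere limits of symbols. On scalar symbols $\|\cdot\|_\cM$ is submultiplicative.

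Let $(\eps_k)$ denote independent uniformly distributed signs on a probability space $\Omega$. The \emph{$\cR$-bound} $\cR(\mathscr T)$ of $\mathscr T\subset\cB(X,Y)$ is the least $C$ such that
\[
\Bigl\|\sum_k\eps_kA_kx_k\Bigr\|_{L^2(\Omega;Y)}\le C\Bigl\|\sum_k\eps_kx_k\Bigr\|_{L^2(\Omega;X)}
\]
for all finite families $A_k\in\mathscr T$, $x_k\in X$. It is subadditive. We use two inequalities of Kahane \cite[Section~3.2]{HNVW16}. First, all $L^p(\Omega)$-norms of such sums are comparable. Second, multiplying the terms by scalars of modulus at most one increases these norms by a factor of at most two (the \emph{contraction principle}).

A space $X$ is \emph{UMD} if changing the signs of the differences of $X$-valued martingales is a uniformly bounded operation in $L^r$, for each $r\in(1,\infty)$. Then $X$ is reflexive and $X^*$ is UMD \cite[Chapter~4]{HNVW16}. By Burkholder's theorem \cite[Theorem~5.1.1]{HNVW16}, $T_{\sgn}$ is bounded on $L^r(\IR;X)$. Pisier's \emph{property $(\alpha)$} is equivalent to
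\begin{equation}\label{eq:alpha}
\Bigl\|\sum_{i,j}\eps_{ij}x_{ij}\Bigr\|_{L^p(\Omega;X)}\simeq\Bigl\|\sum_{i,j}\eps'_i\eps''_jx_{ij}\Bigr\|_{L^p(\Omega;X)},
\end{equation}
with all signs independent, and for UMD spaces it passes to the dual \cite[Propositions~7.5.4 and 7.5.15]{HNVW17}. Both properties pass to closed subspaces and, by Fubini's theorem, to $L^p$-spaces with values in $X$.

\subsection{Weights and Singular Integrals}

Lebesgue's differentiation theorem has two consequences for weights. Shrinking cubes to a point gives $\omega\le[\omega,\sigma]_{\cA_p(\mathcal C_n)}\,\sigma$ almost everywhere, so
\begin{equation}\label{eq:two}
\|f\|_{L^p_\omega(\IR^n;X)}\le[\omega,\sigma]_{\cA_p(\mathcal C_n)}^{1/p}\|f\|_{L^p_\sigma(\IR^n;X)}.
\end{equation}
Next let $\omega\in\cA_p(\cR_n)$, and shrink the cube $Q\subset\IR^{n-1}$ in rectangles $I\times Q$, where $I$ has rational endpoints. This shows, as in \cite{Kur80}, that the restriction of $\omega$ to almost every line parallel to a given axis has $\cA_p$-characteristic at most $[\omega]_{\cA_p(\cR_n)}$. We refer to this as \emph{slicing}. By Fubini's theorem, weighted bounds for a symbol $s$ on $\IR$ then carry over to the symbols $s(\xi_j)$ on $\IR^n$.

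Let $M$ be the Hardy--Littlewood maximal operator over cubes. Put $M_ru=(M|u|^r)^{1/r}$ and $M^\#u(x)=\sup_{Q\ni x}\inf_c|Q|^{-1}\int_Q|u-c|$. For $\omega\in\cA_p(\cQ_n)$ there is an $r\in(1,p)$ such that
\begin{equation}\label{eq:max}
\|M_ru\|_{L^p_\omega}\lesssim\|u\|_{L^p_\omega}\lesssim\|M^\#u\|_{L^p_\omega},\qquad u\in L^p_\omega(\IR^n).
\end{equation}
Here $r$ and the constants depend only on $n$, $p$ and an upper bound for $[\omega]_{\cA_p}$. These are the inequalities of Muckenhoupt and of Fefferman and Stein; see \cite[Chapter~7]{Duo01}. The next lemma is the standard argument of \cite{CorFef76,RRT86}.

\begin{lemma}\label{lem:CZ}
Let $s\in L^\infty(\IR^n)$ be such that $T_s$ is bounded on $L^r(\IR^n;X)$ for all $r\in(1,\infty)$. Suppose that $T_sf=K*f$ outside the support of $f$, where $K$ is locally Lipschitz on $\IR^n\setminus\{0\}$ and
\begin{equation}\label{eq:kernel}
|K(x)|\lesssim|x|^{-n},\qquad|\nabla K(x)|\lesssim|x|^{-n-1}.
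\end{equation}
Then $\|s\|_\cM\lesssim1$ for $\omega\in\cA_p(\cQ_n)$. The bound depends on $s$ only through the $L^r$-bounds and the constants in \eqref{eq:kernel}.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\IR^n;X)$ and $u=\|T_sf(\cdot)\|_X$. As $u$ is bounded and $O(|x|^{-n})$, it is dominated by a multiple of $M\one_{[0,1]^n}$. Hence $u\in L^p_\omega$. For a cube $Q$ with centre $z$ put $c=\|\int_{(3Q)^c}K(z-y)f(y)\ud y\|$. For almost every $x\in Q$,
\[
|u(x)-c|\lesssim\|T_s(\one_{3Q}f)(x)\|+\int_{(3Q)^c}\frac{\ell(Q)}{|z-y|^{n+1}}\|f(y)\|\ud y.
\]
Average over $Q$. Use the $L^r$-bound for the first term and dyadic annuli for the second. This gives $M^\#u\lesssim M_r\|f\|$, and \eqref{eq:max} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:Riesz}
Let $X$ be a UMD space. Then $\|\xi_j/|\xi|\|_\cM\lesssim1$ for $\omega\in\cA_p(\cQ_n)$, and $\|\sgn\xi_j\|_\cM\lesssim1$ for $\omega\in\cA_p(\cR_n)$.
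\end{lemma}

\begin{proof}
We have $\xi_j/|\xi|=c_n\int_{S^{n-1}}v_j\sgn(v\cdot\xi)\ud v$. By Burkholder's theorem and rotation invariance, this is a multiplier on every $L^r(\IR^n;X)$. Its kernel is a multiple of $x_j/|x|^{n+1}$, so Lemma~\ref{lem:CZ} applies. The second claim follows from the case $n=1$ by slicing.
\end{proof}

\section{Averages of Elementary Multipliers}

\subsection{A Square Function from Martingale Differences}

The tent function $\Lambda(x)=\prod_j(1-|x_j|)_+$ has Fourier transform $\hat\Lambda(\xi)=\prod_j\bigl(\frac{\sin\pi\xi_j}{\pi\xi_j}\bigr)^2$. Define
\[
\theta(\xi)\coloneqq\hat\Lambda(\xi/4)-\hat\Lambda(\xi/2)=\hat\Lambda(\xi/4)\Bigl(1-\prod_{j=1}^n\cos^2\frac{\pi\xi_j}4\Bigr).
\]
This function is even and smooth with bounded derivatives. It is strictly positive for $0<|\xi|_\infty<4$.

\begin{lemma}\label{lem:theta}
Let $X$ be a UMD space and $\omega\in\cA_p(\cQ_n)$. Uniformly in finite sets $F\subset\IZ$ and signs $\eps_k$,
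\[
\Bigl\|\sum_{k\in F}\eps_k\theta(2^{-k}\cdot)\Bigr\|_\cM\lesssim1.
\]
\end{lemma}

\begin{proof}
The operator is convolution with $K=\sum_{k\in F}\eps_k(\Lambda_{k+2}-\Lambda_{k+1})$, where $\Lambda_k=2^{kn}\Lambda(2^k\cdot)$. Since $\Lambda$ is Lipschitz and supported in $[-1,1]^n$, summing geometric series gives \eqref{eq:kernel}.

Let $E^t_k$ be the conditional expectation for the cubes $t+2^{-k}(z+[0,1)^n)$, $z\in\IZ^n$. Take $t$ uniformly distributed in $[0,2^{-\min F})^n$. For $k\ge\min F$, two points $x,y$ lie in the same cube with probability $\Lambda(2^k(x-y))$. Thus the mean of $E_k^tf$ over $t$ is $\Lambda_k*f$, and $K*f$ is the mean of the martingale transforms
\[
\sum_{k\in F}\eps_k(E^t_{k+2}-E^t_{k+1})f.
\]
The definition of UMD, applied on each cube of generation $\min F$, bounds these uniformly on $L^r(\IR^n;X)$. Now use Lemma~\ref{lem:CZ}.
\end{proof}

\subsection{The Basic Estimate}

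For $k\in\IZ^n$ write $2^k\xi=(2^{k_1}\xi_1,\dots,2^{k_n}\xi_n)$. Let $\Gamma$ be either $\IZ^n$ or its diagonal, which we identify with $\IZ$. Fix $X,Y,p$ and $\omega\in\cA_p(\cQ_n)$. We work with the following data.
\begin{itemize}
\item[(S)] An even smooth function $\Theta$ with bounded derivatives such that the symbols $\Theta_k=\Theta(2^{-k}\cdot)$ satisfy
\[
\Bigl\|\sum_{k\in F}\eps_kT_{\Theta_k}f\Bigr\|_{L^p(\Omega;L^p_\omega(\IR^n;X))}\le C_S\|f\|_{L^p_\omega(\IR^n;X)}
\]
for all finite $F\subset\Gamma$, and likewise with $(p',\omega',Y^*)$ in place of $(p,\omega,X)$.
\item[(K)] Finitely many bounded scalar functions $\kappa_\alpha$, indexed by a set $D$ of multi-indices, such that $\kappa_\alpha(2^k\cdot)=\kappa_\alpha$ for $k\in\Gamma$, $\|T_{\kappa_\alpha}\|_{\cB(L^p_\omega(\IR^n;X))}\le C_K$, and
\begin{equation}\label{eq:rep}
u=\sum_{\alpha\in D}\kappa_\alpha*\partial^\alpha u,\qquad u\in C_c^\infty(\IR^n).
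\end{equation}
\end{itemize}
By Lemma~\ref{lem:theta}, (S) holds with $\Gamma=\IZ$ and $\Theta=\theta$ whenever $X$ and $Y$ are UMD. We call symbols of the following form \emph{elementary}.

\begin{lemma}\label{lem:elem}
Assume \textup{(S)} and \textup{(K)}, and let $\kappa$ be one of the $\kappa_\alpha$. For finite $F\subset\Gamma$, $A_k\in\cB(X,Y)$ and $\eta_k\in\IR^n$, the symbol
\[
b(\xi)=\sum_{k\in F}\Theta_k(\xi)^2\kappa(\xi-\eta_k)A_k
\]
satisfies $\|b\|_\cM\lesssim C_S^2C_K\,\cR\{A_k:k\in F\}$, with a constant depending only on $p$.
\end{lemma}

\begin{proof}
For Schwartz functions $f,g$ put $f_k=T_{\Theta_k}f$ and $g_k=T_{\Theta_k}g$, and let $e_k(x)=e^{2\pi i\eta_k\cdot x}$. By \eqref{eq:form} and the orthogonality of the signs,
\[
\langle T_bf,g\rangle=\IE\Bigl\langle\sum_k\eps_kA_ke_kT_\kappa(\bar e_kf_k),\ \sum_k\eps_kg_k\Bigr\rangle.
\]
Apply H\"older's inequality on $\Omega\times\IR^n$. In the first factor remove, in this order, the $A_k$ by $\cR$-boundedness, the $e_k$ by the contraction principle, $T_\kappa$ by (K), and the $\bar e_k$ by the contraction principle. The two sums that remain are bounded by (S).
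\end{proof}

\begin{proposition}\label{prop:main}
Assume \textup{(S)} and \textup{(K)}, and put $B=\{\beta:\beta\le\alpha\text{ for some }\alpha\in D\}$. Let $U$ be a bounded open set such that $\Theta$ has no zeros on $\overline U$. Let $m\in L^\infty(\IR^n;\cB(X,Y))$. Suppose that for $\beta\in B$ the functions $m_k=m(2^k\cdot)$, $k\in\Gamma$, have continuous derivatives $\partial^\beta m_k$ on $U$ with
\[
\cR\{\partial^\beta m_k(\eta):k\in\Gamma\}\le N,\qquad\eta\in U.
\]
Then for all $\chi\in C_c^\infty(U)$ and finite $F\subset\Gamma$,
\[
\Bigl\|m\sum_{k\in F}\chi(2^{-k}\cdot)\Bigr\|_\cM\lesssim C_S^2C_KN\sum_{\beta\in B}\|\partial^\beta\chi\|_{L^1},
\]
with a constant depending only on $p$, $D$, $\Theta$ and $U$.
\end{proposition}

\begin{proof}
Let $a_k=\chi\Theta^{-2}m_k$, extended by zero outside $U$. By mollification, \eqref{eq:rep} holds for $u=a_k$. Since $m(\xi)\chi(2^{-k}\xi)=\Theta_k(\xi)^2a_k(2^{-k}\xi)$ and $\kappa_\alpha(2^{-k}\xi-\eta)=\kappa_\alpha(\xi-2^k\eta)$, we obtain
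\[
m(\xi)\sum_{k\in F}\chi(2^{-k}\xi)=\sum_{\alpha\in D}\int_U\ \sum_{k\in F}\Theta_k(\xi)^2\kappa_\alpha(\xi-2^k\eta)\,\partial^\alpha a_k(\eta)\ud\eta.
\]
For fixed $\eta$ the integrand is an elementary symbol. All derivatives of $\Theta^{-2}$ are bounded on $U$, so the Leibniz rule gives
\[
\cR\{\partial^\alpha a_k(\eta):k\in F\}\lesssim N\sum_{\beta\in B}|\partial^\beta\chi(\eta)|.
\]
Apply Lemma~\ref{lem:elem} and integrate in $\eta$.
\end{proof}

Only the $L^1$-norms of the derivatives of $\chi$ enter this bound. We can therefore reach sharp cut-offs by approximation, without taking boundary values of $m$.

\section{Multipliers for Weights with Respect to Rectangles}\label{sec:rect}

Let $\mathcal U$ consist of the rectangles
\[
(0,2)^r\times(1,2)\times(0,1)^{n-r-1},\qquad r=0,\dots,n-1,
\]
and their images under sign changes of the coordinates. They partition $\{1<|\xi|_\infty<2\}$ up to a null set. Let $\mathcal V$ consist of $(1,2)^n$ and its images under sign changes. Then
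\[
\cE_n=\{2^kU:k\in\IZ,\ U\in\mathcal U\},\qquad\cI_n=\{2^kU:k\in\IZ^n,\ U\in\mathcal V\}
\]
are partitions of $\IR^n$ up to null sets. Their members are the interiors of the rectangles used in \cite{FHL}. The next theorem contains Theorem~\ref{thm:intro-rect}.

\begin{theorem}\label{thm:rect}
Let $X,Y$ be UMD spaces, $p\in(1,\infty)$ and $\omega\in\cA_p(\cR_n)$. Let $\sigma$ be a weight with $[\omega,\sigma]\coloneqq[\omega,\sigma]_{\cA_p(\cR_n)}<\infty$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Let $m\in L^\infty(\IR^n;\cB(X,Y))$ have continuous derivatives $\partial^\alpha m$, $\alpha\in\{0,1\}^n$, on each $E\in\cE_n$, with
\[
N\coloneqq\max_{\alpha\in\{0,1\}^n}\cR\bigl\{|\xi|^{|\alpha|}\partial^\alpha m(\xi):\xi\in E\in\cE_n\bigr\}<\infty.
\]
Then $\|T_m\|_{L^p_\sigma(\IR^n;X)\to L^p_\omega(\IR^n;Y)}\lesssim[\omega,\sigma]^{1/p}N$.
\item Let $X$ and $Y$ also have property $(\alpha)$. Let $\mathscr M\subset L^\infty(\IR^n;\cB(X,Y))$ consist of symbols with continuous derivatives $\partial^\alpha m$, $\alpha\in\{0,1\}^n$, on each $I\in\cI_n$, with
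\[
N\coloneqq\max_{\alpha\in\{0,1\}^n}\cR\bigl\{\xi^\alpha\partial^\alpha m(\xi):m\in\mathscr M,\ \xi\in I\in\cI_n\bigr\}<\infty.
\]
Then $\cR\{T_m:m\in\mathscr M\}\lesssim[\omega,\sigma]^{1/p}N$ in $\cB(L^p_\sigma(\IR^n;X),L^p_\omega(\IR^n;Y))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:two} it suffices to prove the bounds with $\sigma=\omega$ and without the factor $[\omega,\sigma]^{1/p}$. Take $D=\{(1,\dots,1)\}$ and $\kappa(\xi)=2^{-n}\prod_j\sgn\xi_j$. Then (K) holds for either choice of $\Gamma$. Indeed, \eqref{eq:rep} is the identity $u=\frac12\sgn*u'$ in each variable, and the bound comes from Lemma~\ref{lem:Riesz}.

(a) Take $\Gamma=\IZ$, $\Theta=\theta$ and $U\in\mathcal U$. For $\eta\in U$ and $\xi=2^k\eta$ we have $|\eta|\ge1$ and
\[
\partial^\beta m_k(\eta)=|\eta|^{-|\beta|}\,|\xi|^{|\beta|}\partial^\beta m(\xi).
\]
So Proposition~\ref{prop:main} applies. Choose $\chi_i\in C_c^\infty(U)$ with $\chi_i\to\one_U$ pointwise, each a tensor product of functions $\varphi$ on $\IR$ with $0\le\varphi\le1$ and $\|\varphi'\|_{L^1}=2$. Then $\|\partial^\beta\chi_i\|_{L^1}\le2^n$ for $\beta\in\{0,1\}^n$. Letting $i\to\infty$ and then $F\uparrow\Gamma$ gives
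\[
\Bigl\|m\sum_{k\in\Gamma}\one_{2^kU}\Bigr\|_\cM\lesssim N.
\]
Sum over the finitely many $U$.

(b) Take $\Gamma=\IZ^n$ and $\Theta(\xi)=\prod_j\theta(\xi_j)$, with the one-dimensional $\theta$. For finite $G\subset\IZ$ and any signs, the symbol
\[
\sum_{k\in G^n}\eps^{(1)}_{k_1}\cdots\eps^{(n)}_{k_n}\Theta_k(\xi)=\prod_{j=1}^n\sum_{l\in G}\eps^{(j)}_l\theta(2^{-l}\xi_j)
\]
has norm $\lesssim1$, by Lemma~\ref{lem:theta} and slicing. Iterating \eqref{eq:alpha} replaces the products of signs by independent signs $\eps_k$, and the contraction principle allows us to pass to any $F\subset G^n$. The same applies to $(p',\omega',Y^*)$, so (S) holds. For $\eta\in U\in\mathcal V$ and $\xi=2^k\eta$ we have $\partial^\beta m_k(\eta)=\eta^{-\beta}\xi^\beta\partial^\beta m(\xi)$ and $|\eta^{-\beta}|\le1$. The approximation in (a) now gives $\|m\|_\cM\lesssim N$ for each $m\in\mathscr M$.

To obtain the $\cR$-bound, let $\tilde X$ be the closure in $L^p(\Omega;X)$ of the finite sums $\sum_i\eps_ix_i$, and define $\tilde Y$ in the same way. These are UMD spaces with property $(\alpha)$. Given $m^1,\dots,m^J\in\mathscr M$, define $\tilde m(\xi)\in\cB(\tilde X,\tilde Y)$ by
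\[
\tilde m(\xi)\sum_i\eps_ix_i=\sum_{i\le J}\eps_im^i(\xi)x_i.
\]
By \eqref{eq:alpha} in $X$ and $Y$, the diagonal operators with entries from a set $\mathscr T$ have $\cR$-bound $\lesssim\cR(\mathscr T)$. Hence $\tilde m$ satisfies the hypothesis of (b) with constant $\lesssim N$, and $\|\tilde m\|_\cM\lesssim N$ by the previous paragraph. Applied to $\sum_{i\le J}\eps_if_i$, this says
\[
\Bigl\|\sum_{i\le J}\eps_iT_{m^i}f_i\Bigr\|_{L^p(\Omega;L^p_\omega(\IR^n;Y))}\lesssim N\Bigl\|\sum_{i\le J}\eps_if_i\Bigr\|_{L^p(\Omega;L^p_\omega(\IR^n;X))}.\qedhere
\]
\end{proof}

The Littlewood--Paley decompositions on which the proof in \cite{FHL} rests now follow.

\begin{corollary}
Let $X$ be a UMD space, $p\in(1,\infty)$ and $\omega\in\cA_p(\cR_n)$. Then $f=\sum_{E\in\cE_n}T_{\one_E}f$ unconditionally for every $f\in L^p_\omega(\IR^n;X)$. If $X$ has property $(\alpha)$, the same holds with $\cI_n$ in place of $\cE_n$.
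\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rect}, the projections $P_F=\sum_{E\in F}T_{\one_E}$ are uniformly bounded as $F$ runs over the finite subfamilies. The dual of $L^p_\omega(\IR^n;X)$ is $L^{p'}_{\omega'}(\IR^n;X^*)$, so \eqref{eq:form} and density show that $P_Ff\to f$ weakly. The union of the ranges of the $P_F$ is therefore a weakly dense, hence dense, subspace. For $f$ in this subspace $P_Ff=f$ eventually, and the uniform bound gives $P_Ff\to f$ in norm for all $f$.
\end{proof}

\section{Multipliers for Weights with Respect to Cubes}

For weights in $\cA_p(\cQ_n)$ we cannot slice, so we need different functions $\kappa_\alpha$. They are supplied by Sobolev's integral representation.

\begin{proof}[Proof of Theorem~\ref{thm:intro-cube}]
For $u\in C_c^\infty(\IR^n)$ and $v\in S^{n-1}$, integrating by parts gives
\[
u(\xi)=\frac1{(n-1)!}\int_0^\infty t^{n-1}\bigl((v\cdot\nabla)^nu\bigr)(\xi-tv)\ud t.
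\]
Expand $(v\cdot\nabla)^n$ and average over $v$. As $t^{n-1}\ud t\ud v$ is Lebesgue measure, we obtain \eqref{eq:rep} with $D=\{\alpha:|\alpha|=n\}$ and
\[
\kappa_\alpha(\xi)=\frac n{\alpha!\,|S^{n-1}|}\Bigl(\frac\xi{|\xi|}\Bigr)^\alpha.
\]
Up to a constant, $T_{\kappa_\alpha}$ is a product of $n$ Riesz transforms. So (K) holds for $\Gamma=\IZ$ by Lemma~\ref{lem:Riesz}.

Take $\Theta=\theta$, $U=\{\frac12<|\xi|<2\}$, and a non-negative $\chi\in C_c^\infty(U)$ with $\sum_k\chi(2^{-k}\xi)=1$ for $\xi\ne0$. For $\eta\in U$ and $\xi=2^k\eta$ we again have $\partial^\beta m_k(\eta)=|\eta|^{-|\beta|}|\xi|^{|\beta|}\partial^\beta m(\xi)$, now with $|\eta|^{-|\beta|}\le2^n$. Apply Proposition~\ref{prop:main} and let $F\uparrow\IZ$.
\end{proof}

\begin{remark}
The proofs also give explicit dependence on the weight. Put $\mu=\max\{1,\frac1{p-1}\}$. By the vector-valued $\cA_2$ theorem \cite[Corollary~3.3]{HanHyt14}, the bound in Lemma~\ref{lem:CZ} can be taken to be $C[\omega]_{\cA_p}^\mu$ with $C$ independent of $\omega$, and the same power results for $(p',\omega')$. The constant $C_S^2C_K$ is then at most a multiple of
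\[
[\omega]_{\cA_p(\cR_n)}^{(n+2)\mu},\qquad[\omega]_{\cA_p(\cR_n)}^{3n\mu},\qquad[\omega]_{\cA_p(\cQ_n)}^{3\mu}
\]
in Theorem~\ref{thm:rect}(a), Theorem~\ref{thm:rect}(b) and Theorem~\ref{thm:intro-cube}, respectively. For the last bound, apply Lemma~\ref{lem:CZ} directly to $\kappa_\alpha$, whose kernel is smooth and homogeneous of degree $-n$ away from the origin. For comparison, when $\sigma=\omega$ the exponents recorded in \cite[Remark~5.13]{FHL} for (a) and (b) exceed $2(n+1)\mu$ and $4n\mu$. We do not claim that our exponents are optimal.
\end{remark}

\end{document}
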